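# Stratification and the telescope conjecture for Artin motives over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all fields over which the derived category of Artin motives with coefficients in characteristic $p$ is stratified, and all fields over which it satisfies the telescope conjecture. The conjecture fails over every global field and over $\mathbb Q_p$. It holds over $\mathbb C((s))((t))$, where stratification fails.

## 1. Introduction

Fix a field $k$ of characteristic $p>0$. For a profinite group $G$, let $\mathcal T(G)=\mathrm{DPerm}(G;k)$, and let $X_G$ be the Balmer spectrum of its compact objects. For a field $F$ with absolute Galois group $G_F$, the big category of Artin motives is $\mathrm{DAM}(F;k)\simeq\mathcal T(G_F)$. Stratification is meant in the sense of [BHS]. The telescope conjecture (TC) says that every smashing tensor ideal is generated by compact objects.

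**Known results.** Balmer and Gallauer proved stratification and TC for finite groups [BG1] and for Artin motives over finite fields [BG2, Theorem 1.6]. They also showed that $X_G$ need not be weakly noetherian. Xu [Xu] extended stratification to the groups $\mathbb Z_p\rtimes\mathbb Z_p$ with faithful action. For a nonarchimedean local field $F$, Xu proved that $\mathrm{DAM}(F;k)$ is stratified exactly when the residue characteristic is not $p$, and that TC holds in that case. Xu also showed that stratification fails over global fields. These papers deduce TC from stratification, and so leave it undecided in the unstratified cases.

**New results.** We settle both questions for every field. Put $F_\infty=F(\mu_{p^\infty})$, so $F_\infty=F$ if $\operatorname{char}F=p$.

**Theorem A.** *Let $F$ be any field, and let $A$ be a Sylow pro-$p$ subgroup of $G_{F_\infty}$.*

1. *$\mathrm{DAM}(F;k)$ is stratified if and only if $A$ is trivial or isomorphic to $\mathbb Z_p$.*
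2. *The following are equivalent: $\mathrm{DAM}(F;k)$ satisfies TC; its spectrum is weakly noetherian; $A\cong\mathbb Z_p^r$ for some finite $r\ge0$.*

Thus TC is false over all global fields and all local fields of residue characteristic $p$. Over $\mathbb C((t_1))\cdots((t_r))$ with $r\ge2$, TC holds but stratification fails. Theorem A rests on two results about groups.

**Theorem B.** *Suppose the Sylow pro-$p$ subgroups of $G$ have finite rank; for example, let $G$ be any compact $p$-adic Lie group. Then $X_G$ is weakly noetherian and $\mathcal T(G)$ satisfies TC. Moreover, $\mathcal T(G)$ is stratified if and only if $G$ has only countably many conjugacy classes of closed pro-$p$ subgroups.*

**Theorem C.** *Suppose $G$ has a closed normal subgroup $N$ such that $G/N$ is $p$-adic analytic and $H^1(N,\mathbb F_p)$ is infinite. Then $X_G$ is not weakly noetherian and $\mathcal T(G)$ fails TC. In fact, a finite localization of $\mathcal T(G)$ has a nonzero smashing ideal all of whose stalks vanish.*

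Theorem C applies to $(C_p)^{\mathbb N}$ and to nonabelian free pro-$p$ groups.

**Sources of ideas.** Sections 3–4 use isotropy separation from equivariant homotopy theory. Xu uses a reduction to normalizers, and an index bound like that in Step 1, for $\mathbb Z_p\rtimes\mathbb Z_p$. The countability criterion parallels one for rational $G$-spectra [BBB], and Step 6 adapts ideas of [St, Zo]. The boundary induction in Step 4 is in the spirit of [CM]. The use of idempotent ideals against TC goes back to Keller [Ke] and Krause [Kr]; see also [Hr]. Our ideal comes from the cohomology of an infinite-dimensional compact space, built in Section 5.

## 2. Preliminaries

We use the standard $k$-linear stable $\infty$-categorical enhancements, so limits and colimits are derived. We write $\langle t\rangle$ for the localizing tensor ideal generated by $t$.

Let $\mathcal T$ be rigidly-compactly generated, with spectrum $X$. Call $\Omega\subseteq X$ *pro-open* if its complement is Thomason. Equivalently, $\Omega$ is closed under generalization and closed in the constructible topology. Write $\mathcal T|_\Omega$ and $t|_\Omega$ for the finite localization. The *stalk* of $t$ at $x$ is $t|_{\operatorname{gen}(x)}$, where $\operatorname{gen}$ denotes the set of generalizations. Let $e_Y$ be the left idempotent of a Thomason subset $Y$. We use these standard facts [BF, BHS].

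* For $S=Y\cap\Omega$, the object $g_S=e_Y|_\Omega$ depends only on $S$, and is nonzero if $S\neq\emptyset$. We have $g_S\otimes g_{S'}=g_{S\cap S'}$, and $\langle g_{\operatorname{supp}(c)\cap\Omega}\rangle=\langle c|_\Omega\rangle$ for compact $c$. A geometric functor inducing $\varphi$ on spectra takes $g_S$ to $g_{\varphi^{-1}S}$.
* The assignment $\Omega\mapsto t|_\Omega$ satisfies Mayer–Vietoris and takes filtered intersections to colimits.
* $X$ is weakly noetherian if and only if each $\{x\}$ has the form $\operatorname{supp}(c)\cap\operatorname{gen}(x)$. Stratification means that this holds, that the $g_x$ generate $\mathcal T$ as a localizing ideal, and that each $\langle g_x\rangle$ is minimal.
* TC says that every left idempotent is some $e_Y$. It passes to finite localizations.

All subgroups are closed. Write $L\le_GL'$ for containment up to conjugacy; this can be tested in finite quotients. No subgroup is conjugate to a proper subgroup of itself. Let $S_G$ be the profinite space of conjugacy classes of pro-$p$ subgroups. For open $K\le G$ put $Y_K=\operatorname{supp}k(G/K)$. We need the following results of Balmer and Gallauer.

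**(P1)** For finite $G$, the space $X_G$ is noetherian and finite-dimensional, and $\mathcal T(G)$ is stratified and satisfies TC [BG1]. Let $L\le G$. Two points of $X_L$ that come from no proper subgroup of $L$ and have the same image in $X_G$ are $N_G(L)$-conjugate, by the coequalizer of [BG1, Proposition 4.7].

**(P2)** $X_G=\lim X_{G/M}$, over open normal $M$. Inflation is fully faithful, and remains so after localizing to a pro-open set and its preimage [BG2, 2.4, 3.1, 5.1].

**(P3)** Each $x\in X_G$ is $\mathcal P(H,\mathfrak p)$ for a pro-$p$ subgroup $H$ and a homogeneous prime $\mathfrak p$ of $H^*(N_G(H)/H;k)$, unique up to conjugacy. Put $\sigma(x)=(H)$; this is compatible with restriction and inflation. For open $K$, the compact object $\operatorname{kos}_G(K)$ has support $\{\sigma\not\le_GK\}$. For normal $K$ it is inflated from $G/K$ [BG2, 3.10, 3.16]. Hence $\Omega_G(L)=\{\sigma\le_GL\}$ is pro-open for every $L$.

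**(P4)** Restriction induces a closed map $\rho_L:X_L\to X_G$ with image $\bigcap_{K\ge L}Y_K$. For normal pro-$p$ $H$, the modular fixed-point functor induces a closed immersion $\psi^H:X_{G/H}\to X_G$. Its image is $\{\sigma\ge H\}$, and it is a section of the map induced by inflation [BG2, 3.12, 3.18].

**(P5)** $\mathcal T(G)|_{\Omega_G(1)}$ is the homotopy category of injective discrete $kG$-modules [BG3, Remark 4.21].

## 3. Vertices

**Lemma 3.1.** *Each $x\in X_G$ has a unique* vertex *$v(x)\in S_G$ such that $x\in Y_K\iff v(x)\le_GK$ for all open $K$. Vertices are compatible with restriction and inflation.*

*Proof.* Fix an open normal $M$. The subgroups $K\ge M$ with $x\in Y_K$ form a family closed under conjugation and enlargement. The Mackey formula gives $Y_K\cap Y_{K'}=\bigcup_gY_{K\cap K'^g}$, so the minimal members form one conjugacy class. They are $p$-groups modulo $M$, since $Y_K=X_G$ when $p\nmid[G:K]$. These classes are compatible as $M$ varies, so they define $v(x)$ by [BG2, Lemma 3.5]. Compatibility with inflation is immediate, and with restriction it follows from the Mackey formula. ∎

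The map $v$ is continuous for the constructible topology. If $y\in\operatorname{gen}(x)$, then $\sigma(y)\le_G\sigma(x)$ and $v(x)\le_Gv(y)$. For a pro-$p$ group $L$, let $\Phi L$ be its Frattini subgroup, and let $X_L^\circ\subseteq X_L$ be the pro-open set of points with vertex $L$.

**Lemma 3.2.** *Let $L\le G$ be pro-$p$, and put $E=L/\Phi L$.*

1. *$\rho_L^{-1}(v^{-1}(L))=X_L^\circ$. The map $X_L^\circ\to v^{-1}(L)$ is onto, and its fibres are the $N_G(L)$-orbits.*
2. *Inflation gives $\mathcal T(E)|_{X_E^\circ}\simeq\mathcal T(L)|_{X_L^\circ}$, and $X_L^\circ=\psi^{\Phi L}(X_E^\circ)$.*
3. *If $v(x)=(L)$, then $\Phi L\le_G\sigma(x)\le_GL$.*

*Proof.* (1) The equality and surjectivity follow from Lemma 3.1 and (P4). Let $y,y'$ lie in one fibre. By (P1), for each open normal $M$ some element of $G/M$ normalizes $LM/M$ and carries the image of $y$ to that of $y'$. These elements form an inverse system of nonempty finite sets. An element of its limit normalizes $L$ and carries $y$ to $y'$.

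(2) Maximal open subgroups contain $\Phi L$, so $X_L^\circ$ is the preimage of $X_E^\circ$. The functor is fully faithful by (P2). Its target is generated by the unit, since all other $k(L/K)$ have been killed. So it is an equivalence, and the section $\psi^{\Phi L}$ is its inverse on spectra.

(3) This follows from (1), (2) and (P4). ∎

## 4. Proof of Theorem B

Let $r$ be the rank of a Sylow pro-$p$ subgroup of $G$. By Lazard's theory, a pro-$p$ group of finite rank has an open subgroup of finite cohomological dimension. Hence every $N_G(L)/L$ has an open subgroup of finite $p$-cohomological dimension, which has no $p$-torsion. The fibres of $v$ are noetherian by Lemma 3.2 and (P1).

In Steps 1–3, fix $x\in X_G$ with vertex $L$.

### Step 1. Weak noetherianity

There are finitely many $J\le L$ of index at most $(p^r)!$. Choose an open normal $M\le G$ such that, for each of them, the image of $M\cap N_G(J)$ in $N_G(J)/J$ has no $p$-torsion.

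Let $y\in\operatorname{gen}(x)\cap Y_{LM}$, and represent $v(y)$ by $L'\ge L$. As $L'\le_GLM$, comparing orders modulo $M$ gives $L'\le LM$. Also
$$\Phi L'\le_G\sigma(y)\le_G\sigma(x)\le_GL.$$
Comparing orders in all finite quotients gives $[L':L]\le p^r$. So the normal core $J$ of $L$ in $L'$ is on our list. The choice of $M$ forces $L'\cap M\le J$, whence $L'=L(L'\cap M)=L$.

Since $v^{-1}(L)$ is noetherian, there is a compact $c$ with $\operatorname{supp}(c)\cap v^{-1}(L)=\overline{\{x\}}\cap v^{-1}(L)$. Then $\{x\}=\operatorname{gen}(x)\cap Y_{LM}\cap\operatorname{supp}(c)$.

### Step 2. The object $g_x$ lies in $\langle R_L\rangle$, where $R_L=\operatorname{CoInd}_L^G\mathbb 1$

Put $N=N_G(L)$. For open normal $M$ put $N_M=N_G(LM)$, so $N=\bigcap N_M$. Let $f_M\in\mathcal T(N_M)$ be the unit localized to $\{y:L\le v(y)M\}$. We claim that
$$\eta_M:\mathbb 1\to\operatorname{CoInd}_{N_M}^Gf_M$$
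becomes invertible after tensoring with $g_x$.

Since $g_x\in\langle k(G/LM)\rangle$, we may check this after restricting to $LM$. If $h\notin N_M$, then $(LM)^h\cap N_M$ contains $M$ but not $L$, so $f_M$ restricts to zero on it. By the Mackey formula, $\operatorname{Res}_{LM}\eta_M$ is therefore the localization $\mathbb 1\to\operatorname{Res}_{LM}f_M$ to the set $\{y:v(y)M=LM\}$. This set contains $\rho_{LM}^{-1}(x)$, whose points have vertices $G$-conjugate to $L$. The claim follows.

Let $f\in\mathcal T(N)$ be the unit localized to $\{y:L\le v(y)\}$. Morphism groups between compact objects in this localization are the colimits of those at the levels $M$. Hence $\operatorname{CoInd}_N^Gf=\operatorname{colim}_M\operatorname{CoInd}_{N_M}^Gf_M$, and
$$g_x\cong\operatorname{CoInd}_N^G(g'),\qquad g'=f\otimes\operatorname{Res}_Ng_x.$$
Here $g'=g_S$ for a set $S\subseteq X_N$ of points with vertex $L$.

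Let $W=N/L$, and choose an open $W_0\le W$ with $\operatorname{cd}_pW_0<\infty$. The module $k(W/W_0)$ has a finite injective resolution. Every injective is a summand of a sum of copies of $C(W,k)$, the module of locally constant functions. Under (P5), this module is the image of $\operatorname{CoInd}_1^W\mathbb 1=\operatorname{colim}_Uk(W/U)$. Thus
$$g_{Y_{W_0}\cap\Omega_W(1)}\in\langle\operatorname{CoInd}_1^W\mathbb 1\rangle.$$
The image of $S$ in $X_W$ has trivial vertex, so it lies in $Y_{W_0}\cap\Omega_W(1)$. Inflating gives $g'\in\langle\operatorname{CoInd}_L^N\mathbb 1\rangle$. So $g_x$ lies in the localizing subcategory generated by objects coinduced from $L$. Each such object $t$ is an $R_L$-module, hence a retract of $R_L\otimes t$. This proves Step 2.

### Step 3. Minimality

Let $0\ne t\in\langle g_x\rangle$. By Step 2, $R_L\otimes t\ne0$, so $\operatorname{Res}_Lt\ne0$. This restriction lies in the stratified category $\mathcal T(L)|_{X_L^\circ}$. Its support is a nonempty $N_G(L)$-stable subset of $\rho_L^{-1}(x)$, hence the whole fibre by Lemma 3.2. Therefore $\operatorname{Res}_Lg_x\in\langle\operatorname{Res}_Lt\rangle$.

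Coinduction and the projection formula give $R_L\otimes g_x\in\langle t\rangle$. By Step 2, $g_x\in\langle t\rangle$.

### Step 4. Detection of nonzero objects

Let $x$ have vertex $L$. Every chain of specializations starting at $x$ lifts along the closed map
$$\rho_L\psi^{\Phi L}:X_{L/\Phi L}\to X_G.\tag{1}$$
Since $|L/\Phi L|\le p^r$, the space $X_G$ is finite-dimensional. So the next lemma applies.

**Lemma 4.1.** *Suppose the spectrum $X$ of $\mathcal T$ is weakly noetherian and finite-dimensional. If $t\ne0$, then $t\otimes g_x\ne0$ for some $x$.*

*Proof.* Induct on the dimension, starting from the empty space. Choose a nonzero map $z:c\to t$ with $c$ compact. By Zorn's lemma there is a minimal pro-open set on which $z\neq0$. After localizing, assume it is $X$.

Fix a closed point $x$, and let $Y\ni x$ be the support of a compact object. The set $\partial Y=\operatorname{gen}(Y)\setminus Y$ is pro-open. It contains no closed point of $X$, so it has smaller dimension. If some $t|_{\partial Y}$ is nonzero, we are done by induction.

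Otherwise, Mayer–Vietoris gives $t=t|_{\operatorname{gen}(Y)}\oplus t|_{X\setminus Y}$ for every such $Y$. Minimality forces $\operatorname{gen}(Y)=X$. Hence $\partial Y=X\setminus Y$ and $t=t\otimes e_Y$. By compactness, $\operatorname{gen}(x)=\bigcap_Y\operatorname{gen}(Y)=X$. Weak noetherianity now allows $Y=\{x\}$, so $t=t\otimes g_x$. ∎

### Step 5. The telescope conjecture

Let $e\to\mathbb 1\to f$ be an idempotent triangle. Since $e\otimes f=0$, Step 3 shows that exactly one of $e\otimes g_x$ and $f\otimes g_x$ vanishes. Put $Y=\{x:f\otimes g_x=0\}$.

Let $x\in Y$, and write $\{x\}=\operatorname{supp}(c)\cap\operatorname{gen}(x)$. The ring object $f\otimes c\otimes c^\vee$ has zero stalk at $x$. Its unit map therefore vanishes on a quasi-compact open $U\ni x$. So $U\cap\operatorname{supp}(c)\subseteq Y$, and $Y$ is open in the constructible topology.

Let $y$ be a specialization of $x\in Y$. Lift it along (1) to a specialization $y'$ of $x'$, and let $\Theta$ be the functor inducing (1). Then $\Theta f\otimes g_{x'}=0$. TC for the finite group $L/\Phi L$ gives $\Theta f\otimes g_{y'}=0$. Hence $\Theta e\otimes g_{y'}\neq0$, so $e\otimes g_y\ne0$ and $y\in Y$.

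Thus $Y$ is Thomason. Both $e|_{X_G\setminus Y}$ and $f\otimes e_Y$ are killed by every $g_x$, so they vanish by Lemma 4.1. Hence $e\cong e\otimes e_Y\cong e_Y$.

### Step 6. Stratification

Let $\mathcal L=\langle g_x:x\in X_G\rangle$. It remains to show that $\mathbb 1\in\mathcal L$ if and only if $S_G$ is countable.

*Suppose $S_G$ is countable.* Let $Y$ be the union of the supports of the compact objects of $\mathcal L$. Assume $\Omega=X_G\setminus Y$ is nonempty, and let $C$ be its set of closed points. Every nonempty subset of a countable compact Hausdorff space has an isolated point. So there are $x\in C$ and a clopen $O\subseteq S_G$ with $O\cap v(C)=\{v(x)\}$.

The sets $D=\operatorname{supp}(c)\cap\Omega$ containing $x$ form a filtered family with intersection $\{x\}$. We can choose one such that
$$v(D)\subseteq O,\qquad D\cap v^{-1}(v(x))=\{x\},\qquad D\cap\operatorname{gen}(x)=\{x\}.$$
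These conditions use, respectively, constructible compactness, noetherianity of the fibre, and Step 1. By the first two, $x$ is the only closed point of $D$. By the third, $D=\{x\}$. Then $c|_\Omega$ and $c\otimes e_Y$ lie in $\mathcal L$, so $c\in\mathcal L$. This contradicts $x\notin Y$.

*Suppose $S_G$ is uncountable.* It is metrizable, being a Hausdorff quotient of the space of subgroups of a finitely generated Sylow subgroup. So it contains a nonempty perfect closed set. Let $C$ be the preimage of this set in the space of pro-$p$ subgroups of $G$. Orbit maps are open, so every $G$-orbit in $C$ is nowhere dense.

Let $R=C(C,k)$. Send a permutation module $k(S)$ to the projective $R$-module of locally constant functions on $\{(H,s):H\in C,\ s\in S^H\}$. Let a matrix act at $H$ through its entries indexed by $H$-fixed points. This respects composition, because nontrivial $H$-orbits have size divisible by $p$. We obtain a geometric functor $\Theta:\mathcal T(G)\to D(R)$, whose map on spectra sends $H$ to the point $\mathcal P(H,\mathfrak m)$ with $\mathfrak m$ maximal.

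So each nonzero $\Theta g_x$ is $R/I$, where $I$ is the ideal of an orbit. Such an $I$ has zero annihilator in $R$, hence also in the injective hull $Q$ of $R$. Thus $\operatorname{RHom}(\Theta g_x,Q)=0$ for all $x$, whereas $\operatorname{Hom}(R,Q)\neq0$. Hence $\mathbb 1\notin\mathcal L$. This proves Theorem B. ∎

## 5. A compact space

Cohomology of spaces is Čech cohomology with coefficients in $k$. In Sections 5–6, the indices $q,r,t$ range over $\mathbb Q\cap[0,1]$.

**Proposition 5.1.** *There are a compact metrizable space $Z$ and classes $\alpha^n_{q,r}\in H^{2n}(Z)$, for $q<r$ and $n\ge1$, such that*
$$\alpha^m_{q,r}\,\alpha^n_{r,t}=\alpha^{m+n}_{q,t},\qquad \alpha^n_{0,1}\ne0\ \text{ for all }n.$$

*Proof.* **Construction.** In the plane, replace a locally finite family of disjoint closed discs by compact one-holed tori $h_r$, indexed by the rationals $0<r<1$. Call the resulting oriented surface $T$. Using the two torus coordinates, choose continuous maps $\xi_r,\eta_r:T\to\mathbb R\cup\{\infty\}$ that are finite exactly on two open annuli inside $h_r$. Arrange that the annuli meet in one open square $Q_r$, and that $(\xi_r,\eta_r):Q_r\to\mathbb R^2$ is an oriented homeomorphism.

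Points of $h_r$ have *label* $r$, and other points have no label. Let $M^n_{q,t}$ consist of the tuples
$$(x_0,x_1,\dots,x_{n-1},x_n)\in\mathbb R\times T^{n-1}\times\mathbb R$$
whose labels, read from left to right, are strictly increasing and lie in $(q,t)$. This is an open subset. It is connected, because points can be moved out of their handles. So it is a connected oriented $2n$-manifold.

Concatenation defines an oriented open embedding
$$M^m_{q,r}\times M^n_{r,t}\hookrightarrow M^{m+n}_{q,t},$$
in which the two adjacent real coordinates merge into one point of $Q_r$. Its image is $\{x_m\in Q_r\}$. On one-point compactifications it induces a collapse map
$$(M^{m+n}_{q,t})^+\to(M^m_{q,r})^+\wedge(M^n_{r,t})^+.$$

Let $Z\subseteq\prod(M^n_{q,t})^+$ be the closed set of families $z$ for which every such collapse takes $z^{m+n}_{q,t}$ to $z^m_{q,r}\wedge z^n_{r,t}$. Define $\alpha^n_{q,t}$ as the pullback of the orientation class in $H_c^{2n}(M^n_{q,t})$. The product relations hold by construction.

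**Nonvanishing.** For a finite set $D$ of indices containing $0$ and $1$, define $Z_D$ in the same way, using only coordinates and equations with $q,r,t\in D$. Then $H^*(Z)=\operatorname{colim}H^*(Z_D)$. It suffices to show $\alpha^n_{0,1}\ne0$ on each $Z_D$.

A *gap* is an interval between consecutive elements of $D$. For a gap $\gamma$, replace by $\infty$ all coordinates $z^m_{q,r}$ with $\gamma\subseteq[q,r]$. This preserves the equations and defines a retraction of $Z_D$ onto a closed subspace $Z_\gamma$. These retractions commute. Put $Z'=\bigcup Z_\gamma$.

If $Z''$ is a union of some of these subspaces, then $(Z_D,Z'')$ retracts onto $(Z_\gamma,Z_\gamma\cap Z'')$. The long exact sequence shows that $H^*(Z_D,Z''\cup Z_\gamma)\to H^*(Z_D,Z'')$ is injective. By induction,
$$H^*(Z_D,Z')\to H^*(Z_D)\quad\text{is injective.}$$
Put $M=M^n_{0,1}$. It now suffices to find a proper map $\zeta:M\to Z_D\setminus Z'$ with $\zeta^n_{0,1}(x)=x$, for then $Z_D/Z'\to M^+$ has a section.

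For $x\in M$, put $j(0)=0$ and $j(1)=n$. For other $q$, let $j(q)$ be the position of the entry with label $q$, if there is one. Set $\eta_0(x_0)=x_0$ and $\xi_1(x_n)=x_n$. If $i=j(q)$ and $j(r)=i+m$, and the two end values below are finite, put
$$\zeta^m_{q,r}(x)=\bigl(\eta_q(x_i),x_{i+1},\dots,x_{i+m-1},\xi_r(x_{i+m})\bigr).$$
In all other cases put $\zeta^m_{q,r}(x)=\infty$.

This coordinate is continuous on the open set where it is finite, and preimages of compact subsets of $M^m_{q,r}$ are closed. So it is continuous. The equations of $Z_D$ hold because at most one entry has label $r$, and it lies in $Q_r$ exactly when both $\xi_r$ and $\eta_r$ are finite on it.

To prove properness, suppose $\zeta(x^\nu)\to z\notin Z'$. The intervals on which $z$ has a finite coordinate cover every gap. Choose such intervals $[q_a,r_a]$, $1\le a\le b$, with
$$0=r_0<r_1<\dots<r_b=1,\qquad q_a\le r_{a-1}.$$
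Pass to a subsequence on which all $j(q_a)$ and $j(r_a)$ are defined and constant, and on which the entry in each compact handle $h_{r_a}$, $0<a<b$, converges.

The entries strictly between positions $j(r_{a-1})$ and $j(r_a)$ occur in the convergent coordinate belonging to $[q_a,r_a]$. So they converge, and their limits have strictly increasing labels in $(q_a,r_a)$. These labels exceed $r_{a-1}$: if $q_a<r_{a-1}$, the limit tuple has an earlier entry in $h_{r_{a-1}}$. The real entries $x_0^\nu$ and $x_n^\nu$ also converge. So the subsequence converges in $M$, and $\zeta$ is proper. ∎

## 6. Proof of Theorem C

### 6.1. Choice of a subgroup

**Lemma 6.1.** *Some quotient of $G$ contains a subgroup $H\cong(C_p)^{\mathbb N}$ such that elements of $H$ that are conjugate in the quotient generate the same subgroup.*

*Proof.* Choose a countably infinite $G$-submodule of $H^1(N,\mathbb F_p)$, and divide $G$ by its annihilator in $N$. Then $N$ becomes a normal subgroup $B\cong(C_p)^{\mathbb N}$, on which $\Gamma=G/N$ acts. Choose invariant open subgroups $B_m$ decreasing to $0$, and put $d_m=\dim B/B_m$.

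Let $\Gamma_0\le\Gamma$ be open and uniform of dimension $s$ [DDMS]. Its elements act unipotently on $B/B_m$, so $\Gamma_0^{p^j}$ acts trivially once $p^j\ge d_m$. Hence orbits in $B/B_m$ have size at most $[\Gamma:\Gamma_0](pd_m)^s$.

Starting with $H_0=0$, we construct $n$-dimensional subspaces $H_n\le B/B_{m_n}$, each mapping onto the previous one, in which linearly independent vectors are never conjugate. Given $H_n$, choose uniformly at random a linear lift $\lambda:H_n\oplus\mathbb F_p\to B/B_m$ of the projection to $H_n$.

The images of two linearly independent vectors are independent and uniform in cosets of size $p^{d_m-d_{m_n}}$. By the orbit bound, the probability that they are conjugate tends to $0$ as $m\to\infty$. So does the probability that $\lambda$ is not injective. There are finitely many pairs, so for large $m$ some $\lambda$ has a suitable image $H_{n+1}$. Take $H=\lim H_n$. ∎

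Failure of weak noetherianity now follows as in [Xu, Proposition 3.4]. Write $H=L/J$ with $L\le G$ pro-$p$. The spectral map $\rho_L\psi^J:\Omega_H(1)\to X_G$ sends the closed point to a point with vertex $J$, and all other points to points with larger vertex. So the closed point is a whole fibre. It is not weakly visible [BG2, Example 6.10], so neither is its image.

It remains to find, in a finite localization, a nonzero left idempotent with zero stalks. By (P2), such an idempotent inflates to another one. So we may assume $H\le G$.

Choose open normal subgroups $U'\le U$ of $G$ with $H>H\cap U>H\cap U'$. Shrink $H$ so that both indices are $p$. Write
$$E=H\cap U,\qquad E_0=H\cap U',\qquad H=C\times E,\quad C\cong C_p.$$
Conjugate subgroups of $H$ are equal. Therefore
$$\Omega_G(L)\cap\Omega_G(L')=\Omega_G(L\cap L')\qquad(L,L'\le H).\tag{2}$$

### 6.2. Realizing the cohomology of $Z$

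Taking nerves of finer and finer finite open covers, write $H^*(Z)=\operatorname{colim}H^*(K_n)$. Here $K_{n+1}\to K_n$ are simplicial maps of finite complexes. Adding small members to the covers if needed, we may assume that the maps on vertex sets $V_n$ are surjective and that $|V_n|\to\infty$.

Identify $E$ with $\lim\mathbb F_p[V_n]$ so that $E_0$ is the augmentation kernel. For $\tau\subseteq V_n$, let $E_\tau\le E$ be the preimage of $\mathbb F_p[\tau]$. The pro-open sets
$$\Omega_n=\bigcup_{\tau\in K_n}\Omega_G(E_\tau)$$
decrease with $n$ and lie in $\Omega_G(U)$.

By inflation, $H^*(G/U;k)$ acts on the unit of $\mathcal T(G)|_{\Omega_G(U)}$. By the Evens–Venkov finiteness theorem, some $u\in H^{2d}(G/U;k)$, $d\ge1$, has non-nilpotent restriction to $C$. Let $\Omega\subseteq\bigcap\Omega_n$ be the locus where $u$ is invertible. Put
$$a=\operatorname{kos}_G(U'),\qquad e=e_{\operatorname{supp}a},\qquad g=e|_\Omega,\qquad R=H^*(Z)[u^{\pm1}].$$

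**Lemma 6.2.** *There is a graded ring map $R\to\operatorname{End}^*(g)$ such that:*

1. *every positive-degree class of $H^*(Z)$ vanishes at every stalk;*
2. *for the induced action on $a|_\Omega=a\otimes g$, there is a graded $R$-linear map $\epsilon:\operatorname{End}^*(a|_\Omega)\to R$ with $\epsilon(\mathrm{id})=1$.*

*Proof.* Write $\operatorname{REnd}$ for derived endomorphism algebras. By (2), $\Omega_G(E_\tau)\cap\Omega_G(E_{\tau'})=\Omega_G(E_{\tau\cap\tau'})$. Both $a$ and $e$ vanish on $\Omega_G(E_\emptyset)$, because $E_\emptyset\le U'$. So for $w\in\{a,e\}$, Mayer–Vietoris gives
$$\operatorname{REnd}(w|_{\Omega_n})\simeq\lim_{\tau\in K_n}\operatorname{REnd}(w|_{\Omega_G(E_\tau)}),\tag{3}$$
where the limit is over the poset of nonempty simplices.

The unit maps give an algebra map from $C^*(K_n;k)=\lim_\tau k$ to (3). These maps are compatible with increasing $n$ and with tensoring by $a$. Together with $u$, they define $R\to\operatorname{End}^*(g)$. A positive-degree class of $K_n$ vanishes on every $\Omega_G(E_\tau)$, which proves (1).

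For (2), put $\bar H=H/E_0$ and $\bar E=E/E_0$. Let $\bar a$ be the restriction of $\operatorname{kos}_{G/U'}(1)$ to $\bar H$, and put $B=\operatorname{REnd}(\bar a|_{\Omega_{\bar H}(\bar E)})$. For nonempty $\tau$, the group $H_\tau=C\times E_\tau$ maps onto $\bar H$, and the preimage of $\bar E$ is $E_\tau$. Restriction and inflation give
$$\operatorname{REnd}(a|_{\Omega_G(E_\tau)})\longrightarrow\operatorname{REnd}\bigl((\operatorname{Res}_{H_\tau}a)|_{\Omega_{H_\tau}(E_\tau)}\bigr)\xleftarrow{\ \sim\ }B.$$
The second arrow is an equivalence by (P2). Both are algebra maps under $C^*(G/U;k)$, natural in $\tau$ and $n$. Take the limit over $\tau$, then the colimit over $n$, and invert $u$. We get an $R$-algebra map
$$\operatorname{End}^*(a|_\Omega)\to H^*(Z)\otimes_kH^*(B)[u^{-1}].$$

Let $\mathfrak p$ be the generic point for $\bar H/\bar E\cong C$. The point $\mathcal P(\bar E,\mathfrak p)$ lies in $\Omega_{\bar H}(\bar E)\cap\operatorname{supp}\bar a$, and $u$ is invertible there. So $H^*(B)[u^{-1}]\ne0$. Its unit map from the graded field $k[u^{\pm1}]$ therefore has a linear retraction. Composing with this retraction gives $\epsilon$. ∎

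### 6.3. An idempotent ideal

Put $b^n_{q,r}=\alpha^{dn}_{q,r}u^{-n}$. These elements of the commutative ring $R^0$ satisfy the relations of Proposition 5.1, and $b^n_{0,1}\ne0$. For an interval $I=(q,r)$ with $0<q<r<1$, put $\phi_I=b^1_I-b^2_I$.

**Lemma 6.3.** *If $J=(q',r')$ and $0<r<q'$, then $b^2_{r,r'}\notin\phi_JR^0$.*

*Proof.* Suppose $b^2_{r,r'}=\phi_J\sum_{j=0}^mz_j$, with $z_j\in H^{2dj}(Z)u^{-j}$. Put $z_{-1}=z_{m+1}=0$. Comparing powers of $u$ gives
$$b_J^1z_j-b_J^2z_{j-1}=\delta_{j,1}\,b^2_{r,r'}\qquad(0\le j\le m+1).$$
Multiply the $j$-th equation by $b^{m+2-j}_{r',1}$ and add. The left side telescopes to zero, so $b^{m+3}_{r,1}=0$. Multiplying by $b^1_{0,r}$ gives $b^{m+4}_{0,1}=0$, a contradiction. ∎

Choose triangles
$$g\xrightarrow{\phi_I}g\xrightarrow{i_I}c_I\xrightarrow{\partial_I}g[1].$$
For $I=(q,r)$ and $J=(q',r')$ with $r<q'$, call $\theta:c_I\to c_J$ a *link* if
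$$\theta i_I=i_Jb^2_{r,r'},\qquad\partial_J\theta=b^2_{q,q'}\partial_I.$$
Links exist, because $b^2_{r,r'}\phi_I=\phi_Jb^2_{q,q'}$. For $n\ge2$ we have
$$b^n_{r,r'}-b^{n+1}_{r,r'}=\phi_Jb^{n-1}_{r,q'},\qquad b^n_{q,q'}-b^{n+1}_{q,q'}=b^{n-1}_{r,q'}\phi_I.$$
So the exponent $2$ in the definition can be replaced by any $n\ge2$. In particular, *a composite of links is a link*. Exactness also gives
$$\partial_J\delta=0\ \text{ and }\ \delta'i_J=0\quad\Longrightarrow\quad\delta'\delta=0.\tag{4}$$

The objects $c_I\otimes a$ are compact in $\mathcal S=\mathcal T(G)|_\Omega$. Let $\mathcal I$ be the ideal of morphisms of $\mathcal S^c$ generated by all $\theta'\theta\otimes a\otimes c$, where $\theta,\theta'$ are composable links and $c$ is compact. It is stable under shifts and under tensoring with compact objects. It has three further properties.

*Every map in $\mathcal I$ has zero stalks.* At a stalk, all $b^n_{q,r}$ vanish by Lemma 6.2(1). So $\theta'\theta$ vanishes there by (4).

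*$\mathcal I\neq0$.* The composite $\theta'\theta$ is a link, say from $c_I$ to $c_J$. If it vanished after tensoring with $a$, so would $i_Jb^2_{r,r'}$. Then $b^2_{r,r'}\,\mathrm{id}=\phi_Jz$ for some $z\in\operatorname{End}(a|_\Omega)$. Applying $\epsilon$ contradicts Lemma 6.3.

*$\mathcal I=\mathcal I^2$.* Given composable links $\theta,\theta'$, density of $\mathbb Q$ provides links $\tilde\theta,\tilde\theta'$ with the same respective sources and targets, each a composite of four links. By (4), $(\theta'-\tilde\theta')(\theta-\tilde\theta)=0$. Thus
$$\theta'\theta=\theta'\tilde\theta+\tilde\theta'\theta-\tilde\theta'\tilde\theta.$$
After tensoring with $a\otimes c$, every term on the right lies in $\mathcal I^2$.

We finish as in [Kr]. Let $\mathcal L\subseteq\mathcal S$ be the localizing subcategory generated by homotopy colimits of sequences of maps in $\mathcal I$. It is a tensor ideal, and all its objects have zero stalks.

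Any $x\in\mathcal I$ factors successively as $x=y_1x_1$, $y_1=y_2x_2$, and so on, with all maps in $\mathcal I$. So $x$ factors through one of these homotopy colimits. Together with the Milnor sequence, this shows
$$\mathcal L^\perp=\{s\in\mathcal S:\operatorname{Hom}(x,s)=0\text{ for all }x\in\mathcal I\}.$$
This class is closed under coproducts, so $\mathcal L$ is smashing. It is nonzero because $\mathcal I\ne0$. It contains no nonzero compact object, since such an object has a nonzero stalk. So TC fails for $\mathcal S$, and hence for $\mathcal T(G)$. This proves Theorem C. ∎

## 7. Proof of Theorem A

We use two results about a field $K$ of characteristic different from $p$ containing $\mu_{p^\infty}$. Let $G_K(p)$ denote the maximal pro-$p$ quotient of $G_K$.

* By the Rost–Voevodsky theorem [Vo], $H^*(G_K(p),\mathbb F_p)\cong K^M_*(K)/p$. This is a quotient of the exterior algebra on $K^\times/p$, because $-1$ is a $p$-th power.
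* If $\Lambda^2(K^\times/p)\to K_2(K)/p$ is an isomorphism, then $K$ has a valuation $w$ with $\dim w(K^\times)/p\ge\dim K^\times/p-1$ [Ef, §7.3, Corollary].

Write $G=G_F$ and $G_\infty=G_{F_\infty}$.

**Proposition 7.1.** *If $G$ does not satisfy the hypothesis of Theorem C, then $A\cong\mathbb Z_p^r$ with $r$ finite.*

*Proof.* Let $U=G_K$ be open in $G_\infty$. Put $Q=U(p)$, and let $Q'$ be its closed commutator subgroup.

Choose $N\le U$ open in $G_\infty$ and normal in $G$. Since $G/G_\infty\le\mathbb Z_p^\times$, the group $G/N$ is analytic. So $H^1(N,\mathbb F_p)$ is finite, and the maximal abelian pro-$p$ quotient $N/N_1$ is finitely generated. Then $G/N_1$ is analytic, so $H^1(N_1,\mathbb F_p)$ is finite too. By inflation–restriction, every subgroup of $G$ containing $N_1$ has finite $H^1$. Hence $Q$ and $Q'$ are finitely generated. Put $d=\dim H^1(Q,\mathbb F_p)$.

Suppose $\operatorname{char}F\ne p$. Kummer theory gives $Q/Q'\cong\mathbb Z_p^d$. Both $Q$ and $Q'$ are maximal pro-$p$ Galois groups of fields containing $\mu_{p^\infty}$. So $H^{>d}(Q,\mathbb F_p)=0$, and $H^*(Q',\mathbb F_p)$ is finite. Let $c$ be the top degree of the latter. The corner of the Hochschild–Serre spectral sequence gives
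$$H^{d+c}(Q,\mathbb F_p)\cong H^d\bigl(\mathbb Z_p^d,H^c(Q',\mathbb F_p)\bigr)\ne0,$$
because a nonzero finite $\mathbb F_p$-module over a pro-$p$ group has nonzero coinvariants. Thus $c=0$, so $Q'=1$ and $Q\cong\mathbb Z_p^d$.

It follows that $K_2(K)/p=\Lambda^2(K^\times/p)$. So $K$ has a valuation $w$ with $\dim w(K^\times)/p\ge d-1$. For a torsion-free abelian group, the dimension modulo $p$ is unchanged on passing to a subgroup of finite index. Applying this to $w(F_\infty^\times)\le w(K^\times)$ gives
$$d\le1+\dim F_\infty^\times/p<\infty,$$
a bound independent of $U$.

If $\operatorname{char}F=p$, then $Q$ is free pro-$p$, and the same spectral sequence gives $d+c\le1$. So in either case $U(p)\cong\mathbb Z_p^d$ with $d$ bounded.

Finally, $A$ surjects onto $U(p)$ for every open $U\ge A$, and every finite quotient map of $A$ extends to some such $U$. So $A=\lim_{U\ge A}U(p)$. The transition maps are surjective and the ranks are bounded, so the system stabilizes. ∎

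**Proof of Theorem A(2).** Let $P\ge A$ be a Sylow pro-$p$ subgroup of $G$. Then $A=P\cap G_\infty$ and $P/A\le\mathbb Z_p^\times$. If $A\cong\mathbb Z_p^r$, then $P$ has finite rank, and Theorem B gives weak noetherianity and TC. Otherwise both fail, by Proposition 7.1 and Theorem C. ∎

**Proof of Theorem A(1).** By part (2), we may assume $A\cong\mathbb Z_p^r$. By Theorem B, we must show that $S_G$ is countable if and only if $r\le1$. In characteristic $p$ we have $P=A$ and $\operatorname{cd}_pG\le1$, so $r\le1$ and $S_G$ is countable. Assume now that $\operatorname{char}F\ne p$, and let $\chi$ be the cyclotomic character.

In the fixed field of $A$, choose a basis $a_1,\dots,a_r$ of the multiplicative group modulo $p$-th powers. Let $G_0\le G$ be the open subgroup fixing every $a_i$. The Kummer cocycle $\kappa:G_0\to\mathbb Z_p(1)^r$ restricts to an isomorphism on $A$, and
$$\kappa(h\gamma h^{-1})=\chi(h)\kappa(\gamma)\qquad(h\in G_0,\ \gamma\in A).\tag{5}$$

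By (5), $G_0$-conjugate subgroups of $A$ are equal. So each $G$-conjugacy class contains only finitely many subgroups of $A$. If $r\ge2$, then $A$ has uncountably many subgroups, and $S_G$ is uncountable.

Let $r\le1$. For $L\le P$ there are only countably many possibilities for $J=L\cap A$ and $\Delta=LA/A\le\mathbb Z_p^\times$. With these fixed, $L/J$ is a complement to $A/J$ in $LA/J$. The $A$-conjugacy classes of such complements are parametrized by $H^1(\Delta,A/J)$, a finitely generated $\mathbb Z_p$-module.

If $\Delta$ is finite, this module is killed by $|\Delta|$. If $\Delta$ is infinite, (5) gives a central element $\delta\in\Delta$ acting by the scalar $\chi(\delta)\ne1$, and the module is killed by $\chi(\delta)-1$. In both cases it is finite. Hence $S_P$ is countable, and so is its quotient $S_G$. ∎
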